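\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\arrows}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
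\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{A Whitehead theorem for $Q$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonnegatively graded $Q$-groupoid, or higher $Q$-groupoid, has a tangent complex at each object and a decomposition into leaves. We prove that a morphism which is a quasi-isomorphism on tangent complexes and a weak homotopy equivalence on leaves induces an isomorphism in $Q$-groupoid cohomology. No submersion, fibration, or properness hypothesis is needed. For morphisms satisfying the tangent condition, we give a necessary and sufficient criterion for invariance of cohomology with coefficients in any range of degrees. As applications, we extend Mehta's theorem on equivariant $Q$-cohomology to actions that are neither free nor proper, extend Crainic's pullback theorem for Lie algebroid cohomology from submersions to transverse maps, and obtain a Lefschetz theorem for Poisson cohomology.
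\end{abstract}

\maketitle

\section{Introduction}

Mehta \cite{mehta} defined \emph{$Q$-groupoids} and attached to each of them a double complex, with one differential coming from the nerve and the other from the homological vector field. The resulting cohomology includes the differentiable cohomology of a Lie groupoid $G \arrows M$, the cohomology of a Lie algebroid, and, in the case of $[-1]TG \arrows [-1]TM$, the real cohomology of $BG$. The main cohomological result of that paper \cite[Theorem 5.7]{mehta} concerns a $Q$-group $\cG$ acting freely and properly on a $Q$-manifold $\cM$. It says that the morphism
\begin{equation}\label{eqn:quotient}
(\cM \times \cG \arrows \cM) \longrightarrow (\cM/\cG \arrows \cM/\cG)
\end{equation}
induces an isomorphism in cohomology.

Several other classes of morphisms are known to have this property, at least in a range of degrees. Crainic \cite{crainic} proved it for Morita morphisms of Lie groupoids and for pullbacks of Lie algebroids along surjective submersions with highly connected fibres (see also \cite{meinrenken}), and he proved the van Est theorem for Lie groupoids. Morita invariance was extended to $\mathcal{VB}$-groupoids by del Hoyo and Ortiz \cite{dho}. For hypercovers of higher Lie groupoids and higher vector bundles, see del Hoyo, Ortiz, and Studzinski \cite{dhos}, and for the transport of $Q$-structures along Morita equivalences, see \'Alvarez and Cueca \cite{ac}. The van Est theorem was extended to submersions of stacks by Lackman \cite{lackman} and to higher groupoids by Nuiten \cite{nuiten} and by Cabrera and del Hoyo \cite{cdh}. Behind each of these comparison theorems lies a submersion, of manifolds or of stacks, and the hypothesis is placed on its fibres. In the absence of a submersion, one has invariance under smooth Lie algebroid homotopies (see \cite{jm}) and Frejlich's theorem that a Lie algebroid transversal carries the cohomology of a neighbourhood \cite{frejlich}.

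In this paper, we give a criterion that requires neither a submersion nor a smooth homotopy. Let $\cX$ be a nonnegatively graded $Q$-groupoid, or more generally a higher $Q$-groupoid. At each object $x$ there is a tangent complex $\T_x\cX$. The arrows and the homological vector field together generate a singular foliation, and we write $BX^\flat$ for the disjoint union of the classifying spaces of its leaves. We prove that \emph{a morphism $f: \cX \to \cY$ induces an isomorphism in $Q$-groupoid cohomology whenever the maps $\T_x\cX \to \T_{f(x)}\cY$ are quasi-isomorphisms and $BX^\flat \to BY^\flat$ is a weak homotopy equivalence.} The first condition is checked one point at a time and the second one leaf at a time, with no uniformity between nearby leaves.

The full statement, Theorem \ref{thm:main}, identifies the exact topological hypothesis. Given the condition on tangent complexes, $f^*$ is bijective in degrees $\leq r$ and injective in degree $r+1$, for all coefficient systems, \emph{if and only if} the homotopy fibres of $BX^\flat \to BY^\flat$ have the real homology of a point up to degree $r$.

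The morphism \eqref{eqn:quotient} satisfies both conditions, but freeness and properness are needed for neither. We obtain a version of Mehta's theorem without these hypotheses. We also obtain a model of Cartan--van Est type for equivariant $Q$-cohomology, valid for every proper action and, if the group has finitely many components, for every action. To our knowledge, Theorem \ref{thm:main} is new even for ordinary Lie algebroids, where it applies to all maps transverse to the anchor.

Nonnegative gradings cover all $\mathcal{LA}$-groupoids, but \cite{mehta} also allows coordinates of negative degree. We show by an example that our criterion is false in that generality. Morita invariance, which contains the statement about \eqref{eqn:quotient}, remains true there by the classical argument.

The paper is organized as follows. In \S\ref{sec:qman}, we collect some local facts about $Q$-manifolds. In \S\ref{sec:higher}, we define higher $Q$-groupoids and construct their leaves. In \S\ref{sec:cohomology}, we state and prove the main theorem. Negative degrees are discussed in \S\ref{sec:negative}. We then turn to equivariant $Q$-cohomology in \S\ref{sec:equivariant}, and to Lie algebroids and Poisson manifolds in \S\ref{sec:algebroid}.

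\section{Local geometry of $Q$-manifolds}\label{sec:qman}

We use the notation of \cite{mehta}. In particular, $[-1]A$ is the graded manifold with function sheaf $\wedge\Gamma(A^*)$. The support of a graded manifold $\cM$ is denoted by the corresponding roman letter $M$, and its function sheaf by $\cO_\cM$. Supports are Hausdorff and second countable. Except in \S\ref{sec:negative}, \emph{all coordinates have nonnegative degree}, with finitely many in each degree. Homological vector fields have degree $1$ and are denoted by $Q$.

\subsection{Tangent complexes}

Let $\cM$ be a $Q$-manifold, let $x \in M$, and let $\m_x \subset \cO_{\cM,x}$ be the kernel of evaluation at $x$. Since $Q$ preserves $\m_x$, it induces a differential on $\m_x/\m_x^2$.

\begin{dfn}
The \emph{tangent complex} $T_x\cM$ is the graded dual of $\m_x/\m_x^2$.
\end{dfn}

These are the fibres of a chain complex of vector bundles
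\[
\cdots \longrightarrow E_2(\cM) \longrightarrow E_1(\cM) \stackrel{\rho}{\longrightarrow} E_0(\cM) = TM.
\]
Degree $1$ functions are sections of $E_1^*$, and the \emph{anchor} $\rho$ is given by $\rho(a)\varphi = \langle Q\varphi, a\rangle$. Locally, pairing with a section $a$ of $E_1$ extends to a vector field $\iota_a$ of degree $-1$, and $L_a := [Q,\iota_a]$ acts on degree $0$ functions as $\rho(a)$. The identity $[L_a,L_b] = [Q,[L_a,\iota_b]]$ shows that the sheaf of vector fields $\im\rho$ is closed under brackets.

The next lemma is a form of the well-known splitting theorem; see \cite{blm} for the case of Lie algebroids and its history.

\begin{lemma}\label{lemma:split}
Let $\cN$ be a $Q$-manifold. Let $t$ be a degree $0$ function vanishing at $y \in N$, and let $a$ be a local section of $E_1$ with $\rho(a)t = 1$. Let $\cN'$ be the $Q$-submanifold $t = Qt = 0$. Then near $y$ there is an isomorphism of $Q$-manifolds $[-1]T\R \times \cN' \cong \cN$ that restricts to the inclusion on $\{0\} \times \cN'$ and takes the lines $\R \times \{z\}$ to integral curves of $\rho(a)$.
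\end{lemma}

\begin{proof}
Let $\phi$ be the local flow of $L_a$, with time variable $\tau$. In each degree it is obtained by solving a linear differential equation over the flow of $\rho(a)$, and it commutes with $Q$. The formula
\[
\psi^*F = \phi^*F + d\tau\,\phi^*(\iota_aF)
\]
defines an algebra homomorphism, and
\[
(d+Q)\psi^*F = \phi^*QF + d\tau\,\phi^*(L_aF - Q\iota_aF) = \psi^*QF.
\]
Thus $\psi$ is a $Q$-morphism to $\cN$ from an open subset of $[-1]T\R \times \cN$. On $[-1]T\R \times \cN'$ we have $\psi^*t = \tau$ and $\psi^*Qt = d\tau$. For $\tau$ fixed and $d\tau = 0$, the morphism $\psi$ takes $\cN'$ isomorphically onto the submanifold $t = \tau$, $Qt = 0$. The inverse function theorem completes the proof.
\end{proof}

\subsection{Transverse pullbacks}

There is a natural $Q$-morphism $\cN \to [-1]TN$, given on functions by $\varphi \mapsto \varphi$ and $d\varphi \mapsto Q\varphi$. If a smooth map $g: S \to N$ is transverse to the anchor, then the fibre product
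\[
g^!\cN := [-1]TS \times_{[-1]TN} \cN
\]
is transverse, so it is a $Q$-manifold with support $S$.

\begin{prop}\label{prop:pullback}
Let $\cN$ be a $Q$-manifold.
\begin{enumerate}
\item The cohomology sheaves of $(\cO_\cN,Q)$ become locally constant when pulled back along any integral curve of a vector field $\rho(a)$.
\item If $g$ is transverse to the anchor, then $g^!\cN \to \cN$ induces quasi-isomorphisms on tangent complexes and on the stalks of the function sheaves.
\end{enumerate}
\end{prop}

\begin{proof}
By the Poincar\'e lemma with parameters, a projection $[-1]TS \times \cN \to \cN$ is a quasi-isomorphism on stalks. Together with Lemma \ref{lemma:split}, this proves (1) for nonconstant curves, and for constant curves there is nothing to prove. It also proves the statement about stalks in (2) when $g$ is a projection or the inclusion of a hypersurface. A general $g$ is the composite of its graph with the projection $S \times N \to N$, and the graph is locally a composite of transverse inclusions of hypersurfaces. This proves the statement about stalks.

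The statement about tangent complexes follows from the exact sequence
\[
0 \to T(g^!\cN) \to T([-1]TS) \oplus T\cN \to T([-1]TN) \to 0,
\]
since the tangent complexes of $[-1]TS$ and $[-1]TN$ are acyclic.
\end{proof}

\section{Higher $Q$-groupoids and their leaves}\label{sec:higher}

\subsection{Simplicial $Q$-manifolds}

Let $\cX$ be a simplicial $Q$-manifold. We write $v_0,\dots,v_n: \cX_n \to \cX_0$ for the vertex maps, and we identify each $x \in X_0$ with its degeneracies. For each $p \geq 0$, the bundles $E_p(\cX_n)$ form a simplicial vector bundle $E_p \to X$.

\begin{dfn}
We call $\cX$ a \emph{higher $Q$-groupoid} if each $E_p \to X$ is a Kan fibration of the underlying simplicial sets.
\end{dfn}

\begin{rmk}
The condition says that the horn maps of $\cX$ are surjective on tangent vectors, and it implies that the face maps are submersions. The usual definition of a higher Lie groupoid also asks that the horn maps be surjective on points, but we will not need this. The nerve of a $Q$-groupoid, which is a simplicial $Q$-manifold by \cite[Theorem 4.1]{mehta}, satisfies the condition. Indeed, source and target are submersions, so $E_p \to X$ is the nerve of a fibration of groupoids. We identify $Q$-groupoids with their nerves, and $Q$-manifolds with constant simplicial objects.
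\end{rmk}

\begin{dfn}
The \emph{tangent complex} $\T_x\cX$ of a simplicial $Q$-manifold at $x \in X_0$ is the total complex of the simplicial chain complex $k \mapsto T_x\cX_k$. A morphism $f: \cX \to \cY$ is \emph{\'etale at $x$} if $\T_x\cX \to \T_{f(x)}\cY$ is a quasi-isomorphism. It is \emph{\'etale} if it is \'etale at every $x \in X_0$.
\end{dfn}

\begin{ex}
Consider an $\mathcal{LA}$-groupoid over $G \arrows M$, with side algebroid $A \to M$ and core $C$. After normalization, its tangent complex is $C \to A \oplus \mathrm{Lie}(G) \to TM$. An \'etale morphism is only required to preserve the homology of this total complex, so it may exchange groupoid directions for algebroid directions.
\end{ex}

\subsection{Subdivision}

Let $[n] \otimes [k]$ denote the set $[n] \times [k]$ with the lexicographic order, that is, the join of $n+1$ copies of $[k]$. The \emph{edgewise subdivision} \cite{bhm} of a simplicial object $\cX$ is
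\[
\cX^{[n]}_k := \cX_{[n] \otimes [k]}.
\]
It is simplicial in $k$, with $\cX^{[n]}_0 = \cX_n$. An injective monotone map $[m] \to [n]$ induces a morphism $\cX^{[n]} \to \cX^{[m]}$ extending the face map $\cX_n \to \cX_m$. In particular, there are morphisms $v_i: \cX^{[n]} \to \cX$.

\begin{lemma}\label{lemma:subdiv}
\begin{enumerate}
\item For any simplicial vector space $W$, the maps $v_i: W^{[n]} \to W$ are quasi-isomorphisms.
\item For any higher $Q$-groupoid $\cX$, the morphisms $\cX^{[n]} \to \cX^{[m]}$ are \'etale.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V \to X$ be a simplicial vector bundle that is a Kan fibration. For (1) we take $V = W$ over a point, and for (2) we take $V = E_p$. Fix $\sigma \in X_n$. For $k_0,\dots,k_n \geq -1$, not all equal to $-1$, let $V(k_0,\dots,k_n)$ be the vector space of lifts to $V$ of
\[
\Delta^{k_0} * \cdots * \Delta^{k_n} \longrightarrow \Delta^n \stackrel{\sigma}{\longrightarrow} X,
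\]
where $\Delta^{-1} = \emptyset$ and the first map collapses the $i$th factor to the $i$th vertex.

Fix all indices but $k_i$, with at least one of the fixed ones nonnegative. We obtain an augmented simplicial vector space, which we claim is acyclic. Write the join as $A * \Delta^k * B$. A normalized cycle $w$ of degree $k-1$, where $k \geq 0$, defines a lift on $A * \partial\Delta^k * B$ that equals $w$ on one facet and zero on the others. This subcomplex is a cone, so its inclusion in the simplex is anodyne and the lift extends. Hence $w$ is a boundary.

Removing the factors one at a time, we find that the total complex of $V(\bullet,\dots,\bullet)$, with all indices nonnegative, maps quasi-isomorphically to the fibre of $V$ over any vertex of $\sigma$. By the Eilenberg--Zilber theorem so does its diagonal, which is the fibre of $V^{[n]}$ over $\sigma$. This proves (1), and it proves (2) for $m = 0$. The general case follows by composing with a vertex map.
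\end{proof}

\subsection{Leaves}

We recall some facts about singular foliations \cite[\S1]{as}. A \emph{singular foliation} on $N$ is a locally finitely generated sheaf $\cF$ of $C^\infty_N$-modules of vector fields that is closed under brackets. The orbits of its flows, called leaves, are immersed submanifolds whose tangent spaces are spanned by the values of $\cF$. We write $N^\flat$ for the disjoint union of the leaves, each with its manifold topology, and $j: N^\flat \to N$ for the natural continuous bijection.

For a smooth map $g: S \to N$ and any sheaf of modules $\cF$ of vector fields on $N$, let $g^*\cF$ be the sheaf of sections of $g^*TN$ generated by $\cF$, and let $g^!\cF$ be its preimage under $Tg$. If $\cF$ is a singular foliation and $g$ is transverse to it, then $g^!\cF$ is a singular foliation, and $S^\flat = S \times_N N^\flat$.

The tangent complexes of a simplicial $Q$-manifold $\cX$ form a complex of vector bundles over $X_0$, ending in $TX_0$. Let $\cF_\cX$ be the image of its last differential on sheaves of sections. It is generated by the vector fields $\rho(a)$ and $Tv_0(b)$, where $a$ is a section of $E_1(\cX_0)$ and $b$ is a section of $\ker Tv_1 \subset TX_1$ along $X_0$.

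\begin{prop}\label{prop:leaves}
\begin{enumerate}
\item If $f: \cX \to \cY$ is an \'etale morphism of simplicial $Q$-manifolds, then $f_0: X_0 \to Y_0$ is transverse to $\cF_\cY$, and $\cF_\cX = f_0^!\cF_\cY$.
\item If $\cX$ is a higher $Q$-groupoid, then $\cF_\cX$ is a singular foliation, and the singular foliation $\cF_n := v_i^!\cF_\cX$ on $X_n$ is independent of $i$.
\end{enumerate}
\end{prop}

\begin{proof}
The cone of $\T\cX \to f_0^*\T\cY$ is a pointwise exact, nonnegatively graded chain complex of vector bundles, so it is exact on sections. Therefore $Tf_0$ induces an isomorphism of sheaves $\Gamma(TX_0)/\cF_\cX \to \Gamma(f_0^*TY_0)/f_0^*\cF_\cY$. This gives (1).

By (1) and Lemma \ref{lemma:subdiv}, we have $v_i^!\cF_\cX = \cF_{\cX^{[n]}}$ for every $i$. It remains to prove that $\cF_\cX$ is closed under brackets. We claim that, as sheaves of vector fields on $X_1$,
\begin{equation}\label{eqn:F1}
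\cF_1 = \ker Tv_0 + \ker Tv_1 + \im\rho.
\end{equation}
All three summands lie in $\cF_1$. For the other inclusion, it suffices to lift the generators of $\cF_\cX$ along $v_0$ to the right hand side. A generator $\rho(a)$ lifts to $\im\rho$ because $v_0$ is fibrewise surjective on $E_1$.

Now consider a generator $Tv_0(b)$. For $z \in X_1$, take the degenerate $2$-simplex whose edge $01$ is $v_0(z)$ and whose other two edges are $z$. The vectors $b(v_0(z))$ on the edge $01$ and $0$ on the edge $12$ form a horn in $TX$ over this simplex. We can fill it smoothly in $z$, since the tangent horn map is a surjection of vector bundles. The edge $02$ of the filler is a section of $\ker Tv_1$ that lifts $Tv_0(b)$. This proves \eqref{eqn:F1}.

Brackets with sections of $\ker Tv_i$ preserve $\cF_1 = v_i^!\cF_\cX$, because this sheaf contains $\ker Tv_i$ and is generated by $v_i$-projectable vector fields. Since $\im\rho$ is closed under brackets, so is $\cF_1$. Finally, given two sections of $\cF_\cX$, we lift them along $v_0$, take their bracket, apply $Tv_0$, and restrict to $X_0$. This shows that their bracket lies in $\cF_\cX$.
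\end{proof}

We thus have $X_n^\flat = X_n \times_{X_0} X_0^\flat$, where the fibre product may be taken along any vertex map. It follows that the $X_n^\flat$ form a simplicial space $X^\flat$, whose fat geometric realization we denote by $BX^\flat$. If $f: \cX \to \cY$ is an \'etale morphism of higher $Q$-groupoids, then each $f_n: X_n \to Y_n$ is transverse to the foliation, and
\begin{equation}\label{eqn:flat}
X_n^\flat = X_n \times_{Y_n} Y_n^\flat.
\end{equation}
In particular, $f$ induces a map $Bf^\flat: BX^\flat \to BY^\flat$.

\begin{ex}
For a Lie algebroid, $BX^\flat$ has the homotopy type of the disjoint union of the usual leaves. For a Lie groupoid $G$ with $Q = 0$, it has the homotopy type of the disjoint union of the classifying spaces of the isotropy groups, one for each orbit. For $[-1]TG$, it is $BG$.
\end{ex}

\section{Cohomology of higher $Q$-groupoids}\label{sec:cohomology}

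\subsection{The main theorem}

By a sheaf $\cS$ on a simplicial space $X$ we mean a family of sheaves $\cS_n$ of real vector spaces on the $X_n$, with compatible maps $\sigma^{-1}\cS_m \to \cS_n$ for the face maps $\sigma: X_n \to X_m$. It is \emph{equivariant} if these maps are isomorphisms. An equivariant sheaf amounts to a sheaf $\cS_0$ with an isomorphism $v_0^{-1}\cS_0 \cong v_1^{-1}\cS_0$ on $X_1$ satisfying the cocycle condition, so it is automatically compatible with the degeneracy maps as well.

\begin{dfn}
Let $\cX$ be a higher $Q$-groupoid.
\begin{enumerate}
\item A \emph{coefficient system} on $\cX$ is an equivariant sheaf $\cS$ on $X$ such that $\cS_0$ is locally constant on each leaf.
\item $H^\bullet(\cX;\cS)$ is the total cohomology of the double complex $\Gamma(X_q;\cO^p_{\cX_q} \otimes_\R \cS_q)$, with differential $Q + (-1)^p\delta$. Here $\delta$ is the alternating sum of the pullbacks along the face maps.
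\end{enumerate}
\end{dfn}

Coefficient systems are closed under kernels, cokernels, and tensor products. For $\cS = \R$ we write $H^\bullet(\cX)$; this is the $Q$-groupoid cohomology of \cite{mehta}.

Let $0 \leq r \leq \infty$. A map in cohomology is an \emph{$r$-isomorphism} if it is bijective in degrees $\leq r$ and injective in degree $r+1$. A space is \emph{$r$-acyclic} if it is nonempty and its reduced real homology vanishes in degrees $\leq r$. A continuous map is \emph{$r$-acyclic} if all of its homotopy fibres are.

\begin{thm}\label{thm:main}
Let $f: \cX \to \cY$ be an \'etale morphism of higher $Q$-groupoids, and let $0 \leq r \leq \infty$. Then the following are equivalent:
\begin{enumerate}
\item The map $Bf^\flat: BX^\flat \to BY^\flat$ is $r$-acyclic.
\item The map $f^*: H^\bullet(\cY;\cS) \to H^\bullet(\cX;f^{-1}\cS)$ is an $r$-isomorphism for every coefficient system $\cS$ on $\cY$.
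\end{enumerate}
In particular, if $Bf^\flat$ is a weak homotopy equivalence, then $f^*: H^\bullet(\cY) \to H^\bullet(\cX)$ is an isomorphism.
\end{thm}

The proof occupies the rest of this section. We first show that \'etale morphisms preserve the cohomology of germs of cochains. The cohomology groups of germs then assemble into coefficient systems, which reduces the theorem to a statement about sheaves.

\subsection{A homotopy lemma}

Let $F$ be a covariant functor from the category whose objects are monotone maps $[m] \to [n]$, and whose morphisms are commutative squares, to the category of cochain complexes in degrees $\geq -1$. Applying $F$ to the projections, we put
\[
B^{n,k} := F([n] \otimes [k] \to [n]).
\]
This is cosimplicial in $k$ and has coface maps in $n$, so it has a total complex. The construction is a variant of Dress's approach to the Serre spectral sequence \cite{dress}.

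\begin{lemma}\label{lemma:homotopy}
The projection $\Tot B^{\bullet,\bullet} \to \Tot B^{\bullet,0}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix $k$, and let $c: [k] \to [k]$ be the constant map with value $0$. For $0 \leq i \leq n$, define $h_i: [n+1] \otimes [k] \to [n] \otimes [k]$ by
\[
h_i(a,b) = \begin{cases} (a,0), & a \leq i, \\ (a-1,b), & a > i. \end{cases}
\]
This map is monotone and covers the $i$th codegeneracy $[n+1] \to [n]$, so it induces a map $B^{n+1,k} \to B^{n,k}$. Writing $d^l$ for the coface maps in $n$, we have
\begin{gather*}
h_0d^0 = \id, \qquad h_nd^{n+1} = \id \otimes c, \qquad h_id^i = h_{i-1}d^i \quad (0 < i \leq n), \\
h_id^l = d^lh_{i-1} \quad (l < i), \qquad h_id^l = d^{l-1}h_i \quad (l > i+1).
\end{gather*}
Thus $\sum (-1)^ih_i$ gives a homotopy between the identity and the action of $c$ on $\Tot B^{\bullet,k}$. It follows that $[k] \to [0]$ induces a homotopy equivalence $\Tot B^{\bullet,k} \to \Tot B^{\bullet,0}$. Hence the cosimplicial vector space $k \mapsto H^\bullet(\Tot B^{\bullet,k})$ is isomorphic to a constant one, and the spectral sequence of the filtration by $k$ gives the result.
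\end{proof}

Our first use of Lemma \ref{lemma:homotopy} is a cosimplicial form of Nakayama's lemma.

\begin{lemma}\label{lemma:nakayama}
Let $R^\bullet$ be a cosimplicial commutative $\R$-algebra such that each $R^n$ is local with residue field $\R$. Let $P^\bullet$ be a complex of cosimplicial $R^\bullet$-modules in degrees $\geq -1$, finitely generated and free in each bidegree. If $\Tot(P^\bullet \otimes_{R^\bullet} \R)$ is acyclic, then so is $\Tot P^\bullet$.
\end{lemma}

\begin{proof}
Take $F([m] \to [n]) = P^m \otimes_{R^m} R^n$, so that $B^{\bullet,0} = P^\bullet$. For fixed $n$, the complex $\Tot B^{n,\bullet}$ is a bounded below complex of finitely generated free $R^n$-modules. Its reduction modulo the maximal ideal is the total complex of the edgewise subdivision of $P^\bullet \otimes_{R^\bullet} \R$, which is acyclic by the dual of Lemma \ref{lemma:subdiv}(1).

The first differential of $\Tot B^{n,\bullet}$ is therefore injective modulo the maximal ideal, hence split injective with free cokernel. Passing to the cokernel and continuing inductively, we see that $\Tot B^{n,\bullet}$ is acyclic. So $\Tot B^{\bullet,\bullet}$ is acyclic, and Lemma \ref{lemma:homotopy} applies.
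\end{proof}

\subsection{Germs of cochains}

For a simplicial $Q$-manifold $\cX$ and $x \in X_0$, let
\[
C_x(\cX) := \Tot \cO_{\cX_\bullet,x}
\]
be the complex of germs of cochains at $x$. Both $C_x(\cX)$ and $\T_x\cX$ make sense for a simplicial object in the category of germs of pointed $Q$-manifolds.

\begin{thm}\label{thm:germ}
Let $f: \cX \to \cY$ be a morphism of simplicial $Q$-manifolds, where the face maps of $\cY$ are submersions. If $f$ is \'etale at $x$, then $f^*: C_{f(x)}(\cY) \to C_x(\cX)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
First, suppose that $f$ is an \'etale morphism of simplicial germs that is the identity on supports. Let $R^n = C^\infty_{X_n,x}$, and let $I \subset \cO_{\cX_\bullet,x}$ be the ideal of elements of positive degree. The powers of $I$ give a filtration of $C_x(\cX)$ by subcomplexes, which is finite in each total degree. Since $Q(R) \subset I$, the differential induced by $Q$ on $I^l/I^{l+1}$ is $R$-linear. The module $I^l/I^{l+1}$ is finitely generated and free in each bidegree, and its reduction is the graded symmetric power $S^lV_\cX$, where $V_\cX$ is the part of $\m_x/\m_x^2$ of positive degree. The same holds for $\cY$.

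The parts of $\m_x/\m_x^2$ of degree $0$ agree for $\cX$ and $\cY$, so $\Tot V_\cY \to \Tot V_\cX$ is a quasi-isomorphism. By the Eilenberg--Zilber and K\"unneth theorems, the same is true for the tensor powers, and hence for the symmetric powers, which are natural direct summands. Lemma \ref{lemma:nakayama}, applied to the mapping cones, shows that $f^*$ is a quasi-isomorphism on each graded piece of the filtration. This settles the first case.

Second, we show that a general $f$ can be replaced by a morphism that is transverse to the anchors. Put $y = f(x)$, and let $\cP = \cX \times_\cY \cY^{[1]}$ be the fibre product along $v_0$, with projections $\pi$ and $\pi'$ and base point $(x,y)$. It is the diagonal of the bisimplicial $Q$-manifold
\begin{equation}\label{eqn:decalage}
\cZ(f)_{k,l} := \cX_k \times_{\cY_k} \cY_{k+1+l}.
\end{equation}
For fixed $k$, the augmentation $\cZ(f)_{k,\bullet} \to \cX_k$ has an extra degeneracy, given by repeating the $k$th vertex, and this preserves base points. By the Eilenberg--Zilber theorem, $\pi$ induces quasi-isomorphisms on both the tangent complex and the germ complex at the base point. Taking $f = \id$, we get the same conclusion for $v_0: \cY^{[1]} \to \cY$, and by symmetry for $v_1$. Since $f\pi = v_0\pi'$, the morphism $g := v_1\pi'$ is \'etale at the base point, and it suffices to prove the theorem for $g$.

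We claim that each $g_k: P_k \to Y_k$ is transverse to the anchor of $\cY_k$ at the base point. Let $W = T_yY_\bullet$ and $w \in W_k$. The map $\T_x\cX \to \T_y\cY$ is surjective on $H_0$, so there are $u \in T_xX_0$ and $a \in E_1(\cY_0)_y$ such that $Tf(u)$ and $w - \rho(a)$ lie in the same component of the Kan complex $W$. Here we regard $u$ and $a$ as degenerate $k$-simplices. Join the last vertex of $Tf(u)$ to the first vertex of $w - \rho(a)$ by an edge. This defines a map to $W$ from a contractible subcomplex of $\Delta^{2k+1}$, which extends to some $z \in W_{2k+1}$. Then $(u,z)$ is tangent to $P_k$, and $Tg_k(u,z) = w - \rho(a)$, which proves the claim.

Finally, on germs we may factor $g$ as $\cP \to g^!\cY \to \cY$, where $(g^!\cY)_k = g_k^!\cY_k$. By Proposition \ref{prop:pullback}, the second morphism induces quasi-isomorphisms on tangent complexes and on germ complexes. The first morphism is therefore \'etale at the base point. It is also the identity on supports, so the first case applies to it.
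\end{proof}

\subsection{Cohomology sheaves}

For a bounded below complex $\cK$ of sheaves on a simplicial space $X$, let $R\Gamma(X;\cK)$ be the total complex of the global sections of the Godement resolutions of the $\cK_n$, and let $H^\bullet(X;\cK)$ be its cohomology; see \cite[\S5.2]{deligne}.

Let $\cX$ be a higher $Q$-groupoid, and let $e_k: X_n \to X^{[n]}_k$ be the total degeneracy of $X^{[n]}$. The complexes
\[
(\cC_\cX)_n := \Tot\bigl(k \mapsto e_k^{-1}\cO_{\cX^{[n]}_k}\bigr)
\]
form a complex $\cC_\cX$ of sheaves on $X$, whose stalk at $\sigma \in X_n$ is $C_\sigma(\cX^{[n]})$.\footnote{This is analogous to Pridham's replacement of a higher Artin stack by an \'etale diagram of differential graded algebras \cite{pridham}. Working with germs allows us to do without a differentiation functor.} We denote its cohomology sheaves by $\cH^q_\cX$.

\begin{prop}\label{prop:sheaves}
\begin{enumerate}
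\item For every coefficient system $\cS$, there is a natural isomorphism $H^\bullet(\cX;\cS) \cong H^\bullet(X;\cC_\cX \otimes \cS)$.
\item If $f: \cX \to \cY$ is an \'etale morphism of higher $Q$-groupoids, then $f^{-1}\cC_\cY \to \cC_\cX$ is a quasi-isomorphism.
\item Each $\cH^q_\cX$ is a coefficient system, and $\cH^0_\cX$ contains the constant sheaf $\R$.
\end{enumerate}
\end{prop}

\begin{proof}
A vertex map of $X^{[n]}$ is a retraction of $e_k$, so each term of $(\cC_\cX \otimes \cS)_n$ is a sheaf of $C^\infty_{X_n}$-modules and has no higher cohomology. Thus $H^\bullet(X;\cC_\cX \otimes \cS)$ is computed by the total complex of global sections. This is the complex $\Tot B^{\bullet,\bullet}$ of the functor
\[
F(\alpha: [m] \to [n]) = \Gamma\bigl(X_n; X(\alpha)^{-1}\cO_{\cX_m} \otimes \cS_n\bigr),
\]
and $\Tot B^{\bullet,0}$ is the complex defining $H^\bullet(\cX;\cS)$. So (1) follows from Lemma \ref{lemma:homotopy}.

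If $f$ is \'etale, then so is $\cX^{[n]} \to \cY^{[n]}$ by Lemma \ref{lemma:subdiv}, and Theorem \ref{thm:germ} gives (2). The same two results, applied to $\cX^{[n]} \to \cX^{[m]}$, show that $\cH^q_\cX$ is equivariant. Constant functions give the inclusion $\R \subset \cH^0_\cX$. It remains to show that $\cH := (\cH^q_\cX)_0$ is locally constant on leaves.

Let $\gamma$ be an integral curve of $\rho(a)$ in $X_0$. The image of $a$ in $E_1(\cX_k)$ is a section along the submanifold $e_k(X_0)$, and $e_k\gamma$ is an integral curve of the anchor of any local extension of this section. By Proposition \ref{prop:pullback}, the complexes $\gamma^{-1}e_k^{-1}\cO_{\cX_k}$ have locally constant cohomology sheaves. Locally constant sheaves on an interval are closed under kernels, cokernels, and extensions, so the spectral sequence of the filtration by $k$ shows that $\gamma^{-1}\cH$ is locally constant.

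Now let $L$ be the leaf through $x \in X_0$. Choose a frame $a_1,\dots,a_s$ of $E_1(\cX_0)$ near $x$, let $\phi^i$ be the flow of $\rho(a_i)$, and let $D$ be a small ball around $x$ in the manifold $v_0^{-1}(x) \subset X_1$. The map
\[
\psi: [-\varepsilon,\varepsilon]^s \times D \to L, \qquad \psi(t,z) = \phi^1_{t_1} \cdots \phi^s_{t_s}(v_1(z)),
\]
is a submersion at $(0,x)$, by the definition of $\cF_\cX$. The sheaf $\psi^{-1}\cH$ is constant on each $t_1$-interval, so by proper base change it is pulled back from the slice $t_1 = 0$. Repeating this for $t_2,\dots,t_s$, we see that it is pulled back from $\{0\} \times D$. There it equals $v_1^{-1}\cH \cong v_0^{-1}\cH$, which is constant. A local section of $\psi$ now shows that $\cH$ is constant near $x$ in $L$.
\end{proof}

\subsection{Direct images from the leaves}

The map $j: N^\flat \to N$ is in general far from proper. It nevertheless satisfies base change along transverse maps.

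\begin{lemma}\label{lemma:basechange}
Let $N$ be a manifold with a singular foliation $\cF$, and let $\cL$ be a locally constant sheaf on $N^\flat$. Then the sheaves $R^qj_*\cL$ are locally constant on each leaf. If $g: S \to N$ is transverse to $\cF$, and $g^\flat: S^\flat \to N^\flat$ is the induced map, then the natural maps
\[
g^{-1}R^qj_*\cL \longrightarrow R^qj_*(g^\flat)^{-1}\cL
\]
are isomorphisms.
\end{lemma}

\begin{proof}
The stalk of $R^qj_*\cL$ at $y$ is the direct limit of $H^q(U^\flat;\cL)$ over the neighbourhoods $U$ of $y$. If $g$ is the projection from a product, then $S$ has a basis of open sets $U \times D$, with $D$ a ball, and $(U \times D)^\flat = U^\flat \times D$. In this case, base change follows from homotopy invariance.

Suppose that $g$ is the inclusion of a submanifold. Near $y \in S$, choose sections of $\cF$ whose values at $y$ form a basis of a complement to $T_yS$. After shrinking $S$ and $N$, the composite of their flows is a diffeomorphism $S \times D \to N$. Since the flows preserve the leaves and restrict to smooth flows on them, it identifies $N^\flat$ with $S^\flat \times D$. Let $p: N \to S$ be the resulting projection. Then $\cL$ is the pullback of $\cL|_{S^\flat}$, so the first case gives
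\begin{equation}\label{eqn:product}
R^qj_*\cL \cong p^{-1}R^qj_*(\cL|_{S^\flat}).
\end{equation}
Base change maps are compatible with composition and $pg = \id$, so base change holds for $g$. A general $g$ factors through its graph.

If we take $S$ complementary to the leaf through $y$, then $\{y\} \times D$ is open in that leaf, and \eqref{eqn:product} proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a complex $\cK$ of sheaves on $Y$ in nonnegative degrees, let $\Phi^p(\cK)$ be the $p$th cohomology of the mapping cone of
\[
R\Gamma(Y;\cK) \longrightarrow R\Gamma(X;f^{-1}\cK).
\]
These groups vanish for $p < -1$. Short exact sequences induce long exact sequences, and there is a convergent spectral sequence
\begin{equation}\label{eqn:ss}
\Phi^p(\cH^q(\cK)) \Longrightarrow \Phi^{p+q}(\cK).
\end{equation}
By Proposition \ref{prop:sheaves}, condition (2) says that $\Phi^p(\cC_\cY \otimes \cS) = 0$ for all $p \leq r$ and all coefficient systems $\cS$. The cohomology sheaves $\cH^q_\cY \otimes \cS$ of $\cC_\cY \otimes \cS$ are again coefficient systems.

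We next put condition (1) in the same form. Let $\cL$ be an equivariant, locally constant sheaf on $Y^\flat$, or equivalently a local system of real vector spaces on $BY^\flat$. Let $Rj_*\cL$ be the levelwise direct image of its Godement resolution. Lemma \ref{lemma:basechange}, applied to the face maps of $Y$, shows that the cohomology sheaves of $Rj_*\cL$ are coefficient systems. Applied to the maps $f_n$, and combined with \eqref{eqn:flat}, it shows that $\Phi^\bullet(Rj_*\cL)$ is the cohomology of the cone of
\[
R\Gamma(Y^\flat;\cL) \longrightarrow R\Gamma(X^\flat;(f^\flat)^{-1}\cL).
\]
These two complexes compute the cohomology of $BY^\flat$ and $BX^\flat$ with local coefficients. Let $\widetilde{H}_b$ be the local system formed by the reduced real homology of the homotopy fibres of $Bf^\flat$, with the convention $\widetilde{H}_{-1}(\emptyset) = \R$. The relative Serre spectral sequence reads
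\[
H^a\bigl(BY^\flat;\Hom(\widetilde{H}_b,\cL)\bigr) \Longrightarrow \Phi^{a+b}(Rj_*\cL).
\]
If $\widetilde{H}_b = 0$ for $b < m$, then $\Phi^p(Rj_*\cL) = 0$ for $p < m$, and $\Phi^m(Rj_*\cL)$ is the space of morphisms of local systems $\widetilde{H}_m \to \cL$. Since we may take $\cL = \widetilde{H}_m$, condition (1) says precisely that $\Phi^p(Rj_*\cL) = 0$ for all $p \leq r$ and all $\cL$.

It therefore suffices to show that, for every finite $m$, the following are equivalent:
\begin{enumerate}
\item[(a$_m$)] $\Phi^p(\cS) = 0$ for all $p \leq m$ and all coefficient systems $\cS$.
\item[(b$_m$)] $\Phi^p(Rj_*\cL) = 0$ for all $p \leq m$ and all local systems $\cL$.
\item[(c$_m$)] $\Phi^p(\cC_\cY \otimes \cS) = 0$ for all $p \leq m$ and all coefficient systems $\cS$.
\end{enumerate}
By \eqref{eqn:ss}, (a$_m$) implies the other two. We prove the converses by induction on $m$, the case $m = -2$ being trivial. Assume (b$_m$) or (c$_m$), so that (a$_{m-1}$) holds by the inductive hypothesis. By the long exact sequence, $\Phi^m$ takes injections of coefficient systems to injections. By \eqref{eqn:ss}, we have $\Phi^m(\cK) \cong \Phi^m(\cH^0(\cK))$ whenever the cohomology sheaves of $\cK$ are coefficient systems.

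For any coefficient system $\cS$, the map $\cS \to j_*j^{-1}\cS$ is injective because $j$ is surjective, and the map $\cS \to \cH^0_\cY \otimes \cS$ is injective because $\R \subset \cH^0_\cY$. We obtain injections
\[
\Phi^m(\cS) \hookrightarrow \Phi^m(Rj_*j^{-1}\cS), \qquad \Phi^m(\cS) \hookrightarrow \Phi^m(\cC_\cY \otimes \cS).
\]
By assumption, one of the two targets vanishes. Hence (a$_m$) holds.
\end{proof}

\begin{rmk}
Coefficients are needed for the implication from (2) to (1). The inclusion of a point in $[-1]T\R P^2$ is \'etale and preserves cohomology with trivial coefficients, but its homotopy fibre is disconnected. We also note that the theorem does not describe every morphism that preserves cohomology. For example, the map from a compact Lie group of positive dimension to the trivial group preserves cohomology without being \'etale.
\end{rmk}

\section{Coordinates of negative degree}\label{sec:negative}

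In this section only, we allow the $\Z$-graded manifolds of \cite{mehta}, whose functions are polynomial in the coordinates of nonzero degree. As there, total complexes are formed with direct sums. Theorem \ref{thm:main} does not extend to this setting.

\begin{ex}
Let $\cM$ be supported at a point, with coordinates $u,v,\theta,\eta$ of degrees $2,-2,1,-3$, and let
\[
Q = (1-uv)\left(u\frac{\partial}{\partial\theta} + v\frac{\partial}{\partial\eta}\right).
\]
The linear part of $Q$ is acyclic, so the morphism from $\cM$ to a point is \'etale, and it is a homeomorphism on supports. However, every coboundary vanishes under each of the substitutions $(u,v,\theta,\eta) = (0,0,0,0)$ and $(1,1,0,0)$. Therefore the cocycles $1$ and $uv$ are linearly independent in $H^0(\cM)$.
\end{ex}

Morita invariance, on the other hand, holds for all gradings. Here a submersion is a morphism that is locally a projection. A morphism $f$ from $\cG \arrows \cM$ to $\cG' \arrows \cM'$ is a \emph{Morita morphism} if $\cM \times_{\cM'} \cG' \to \cM'$ is a surjective submersion and $\cG \to \cM \times_{\cM'} \cG' \times_{\cM'} \cM$ is an isomorphism. The proof of the following statement is the usual one for Lie groupoids (compare \cite{crainic, dho}).

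\begin{prop}\label{prop:morita}
A Morita morphism of $\Z$-graded groupoids induces an isomorphism on the $\delta$-cohomology of the cochains of each degree $p$. If it is a morphism of $Q$-groupoids, then it induces an isomorphism in $Q$-groupoid cohomology.
\end{prop}

\begin{proof}
Let $f: \cX \to \cY$ be the map of nerves, and form $\cZ(f)$ as in \eqref{eqn:decalage}. The augmentations $\cZ(f)_{k,\bullet} \to \cX_k$ have extra degeneracies. For fixed $l$, $\cZ(f)_{\bullet,l}$ is the \v{C}ech nerve of the surjective submersion $\cZ(f)_{0,l} \to \cY_l$. Local sections give local contractions of its augmented complex of functions, and a partition of unity on $\cY_l$ patches them. Thus both augmentations induce isomorphisms in $\delta$-cohomology, and the same holds for $\cZ(\id_\cY)$. The map $\cZ(f) \to \cZ(\id_\cY)$ covers $f$ with respect to the first augmentations and the identity with respect to the second. This proves the first statement.

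The cone of $f^*$ is therefore a double complex that is exact for $\delta$ and bounded below in the simplicial degree $q$. A total cocycle has finitely many components, and the one with the largest $q$ is $\delta$-closed. Subtracting a coboundary, we can lower this largest value of $q$, and after finitely many steps we reach zero.
\end{proof}

For a free and proper action in the sense of \cite{mehta}, \eqref{eqn:quotient} is a Morita morphism. Proposition \ref{prop:morita} thus contains \cite[Theorem 5.7]{mehta} for all gradings.

\section{Equivariant $Q$-cohomology}\label{sec:equivariant}

We return to nonnegative gradings. Let $\cG$ be a $Q$-group with a right $Q$-action on $\cM$, and put $\g = T_e\cG$. The equivariant $Q$-cohomology $H^\bullet_\cG(\cM)$ is the cohomology of the action groupoid $\cM \rtimes \cG$. The normalized tangent complex of this groupoid at $x$ is the cone of the infinitesimal action $\g \to T_x\cM$. Writing $M^\flat$ for the disjoint union of the leaves of $\cF_{\cM \rtimes \cG}$, we have $BX^\flat = M^\flat \times_G EG$.

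\subsection{Quotients}

We may apply Theorem \ref{thm:main} to a morphism from $\cM \rtimes \cG$ to a $Q$-manifold. In view of \eqref{eqn:flat}, the result is the following.

\begin{thm}\label{thm:quotient}
Let $\pi: \cM \to \cN$ be a $\cG$-invariant morphism of $Q$-manifolds. Suppose that
\begin{enumerate}
\item for every $x \in M$, the total complex of $\g \to T_x\cM \to T_{\pi(x)}\cN$ is acyclic, and
\item for every leaf $L$ of $\cN$, the map $(M \times_N L) \times_G EG \to L$ is $r$-acyclic.
\end{enumerate}
Then $\pi^*: H^\bullet(\cN) \to H^\bullet_\cG(\cM)$ is an $r$-isomorphism.
\end{thm}

When $\pi$ is a principal $\cG$-bundle, the sequence in (1) is short exact and the map in (2) is a bundle with fibre $EG$. This is the case treated in \cite{mehta}. In general, the action need not be free or proper, and $\pi$ need not be surjective or a submersion.

\subsection{A Cartan--van Est model}

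When no suitable $\cN$ is available, equivariant $Q$-cohomology can still be computed by invariant functions, after multiplying $\cM$ by an auxiliary $Q$-manifold.

The support $G$, with the zero vector field, is a $Q$-subgroup of $\cG$. The inclusion of the degree $0$ functions gives a retraction $\cG \to G$ of graded groups, so $\cG$ is the product of $G$ and the kernel, equivariantly for left multiplication by $G$. For a closed subgroup $K \subseteq G$, the quotient $\cB = K\backslash\cG$ is therefore a $Q$-manifold with support $K\backslash G$, and it carries a right $Q$-action of $\cG$.

Let $\cE_K := [-1]T\cB$, with the homological vector field $d + L_Q$, where $L_Q$ is the extension of $Q$ that anticommutes with $d$. If $[-1]T\cG$ is given the analogous vector field, then the zero section $\cG \to [-1]T\cG$ is a morphism of $Q$-groups. Through it, we obtain a $Q$-action of $\cG$ on $\cE_K$. Let $C^\infty_\cG(\cM \times \cE_K)$ be the complex of invariant functions for the diagonal action.

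\begin{thm}\label{thm:cartan}
Suppose that $K$ acts properly on $M$ and that $K\backslash G$ is $r$-acyclic. Then there is a natural $r$-isomorphism
\[
H^\bullet_\cG(\cM) \longrightarrow H^\bullet\bigl(C^\infty_\cG(\cM \times \cE_K)\bigr),
\]
and, as a graded algebra,
\[
C^\infty_\cG(\cM \times \cE_K) \cong \bigl(C^\infty(\cM) \otimes C^\infty([-1](\g/\mathfrak{k}))\bigr)^K.
\]
In particular, the map is an isomorphism in each of the following cases:
\begin{enumerate}
\item $G$ acts properly on $M$, and $K = G$.
\item $G$ has finitely many components, $K$ is a maximal compact subgroup, and the action is arbitrary.
\end{enumerate}
\end{thm}

\begin{proof}
The tangent complex of $\cE_K$ at any point is the cone of the identity of the tangent complex of $\cB$, so it is acyclic. Hence the projection $(\cM \times \cE_K) \rtimes \cG \to \cM \rtimes \cG$ is \'etale. By \eqref{eqn:flat}, it induces the map
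\[
(M^\flat \times K\backslash G) \times_G EG \longrightarrow M^\flat \times_G EG,
\]
which is a bundle with fibre $K\backslash G$. By Theorem \ref{thm:main}, $H^\bullet_\cG(\cM) \to H^\bullet_\cG(\cM \times \cE_K)$ is an $r$-isomorphism.

Let $\cE_o = [-1](\g/\mathfrak{k})$ be the fibre of $\cE_K \to \cB$ over the identity coset. The action map $(\cM \times \cE_o) \times \cG \to \cM \times \cE_K$ is a pullback of the principal $K$-bundle $\cG \to \cB$. Therefore
\[
(\cM \times \cE_o) \rtimes K \longrightarrow (\cM \times \cE_K) \rtimes \cG
\]
is a Morita morphism of graded groupoids, and the two sides have the same $\delta$-cohomology by Proposition \ref{prop:morita}. For $q = 0$, this is the stated description of the invariant functions.

The degree $p$ cochains of the left side are the differentiable cochains of the proper Lie groupoid $M \rtimes K$ with values in a representation of finite rank. Their cohomology vanishes for $q > 0$ by \cite[Proposition 1]{crainic}. Consequently, the invariant functions compute $H^\bullet_\cG(\cM \times \cE_K)$. In cases (1) and (2), $K\backslash G$ is contractible.
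\end{proof}

\begin{ex}
If $\cG = G$ is an ordinary Lie group and $\cM$ is a point, then case (2) is van Est's identification of differentiable group cohomology with $H^\bullet(\g,K)$.
\end{ex}

\begin{ex}
Let $\cG = [-1]TG$ and $K = G$. Then $C^\infty(\cE_G)$ is the Weil algebra of $G$, and the $\cG$-invariant functions are the basic elements. Thus, for a Lie algebroid $A \to M$ and an $A$-action of $G$ that is proper on $M$, the equivariant Lie algebroid cohomology of \cite{mehta} is computed by the Weil model. Equivalently, it is computed by the Cartan model $(S(\mathrm{Lie}(G)^*) \otimes \wedge\Gamma(A^*))^G$ used by Ginzburg \cite{ginzburg}. For $A = TM$ and $G$ compact, this is Cartan's theorem.
\end{ex}

\section{Lie algebroids and Poisson manifolds}\label{sec:algebroid}

Let $A \to N$ be a Lie algebroid, and let $g: S \to N$ be transverse to the anchor. Then $g^!([-1]A) = [-1](g^!A)$, where $g^!A$ is the usual pullback Lie algebroid. The projection to $[-1]A$ is \'etale by Proposition \ref{prop:pullback}, so the following is a special case of Theorem \ref{thm:main}.

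\begin{thm}\label{thm:algebroid}
If $S \times_N L \to L$ is $r$-acyclic for every leaf $L$ of $A$, then $H^\bullet(A) \to H^\bullet(g^!A)$ is an $r$-isomorphism. In particular, this holds if $S$ is a transverse submanifold and each pair $(L, L \cap S)$ is $(r+1)$-connected.
\end{thm}

For a surjective submersion with $r$-acyclic fibres, the conclusion is due to Crainic \cite{crainic}; see also \cite{meinrenken}. The case of submanifolds, which that theorem does not reach, gives results of Lefschetz type.

\begin{ex}
Let $S$ be a Poisson transversal in a Poisson manifold $N$, that is, a submanifold meeting each symplectic leaf transversely and in a symplectic submanifold. The pullback of the Lie algebroid $T^*N$ to $S$ is $T^*S$. Therefore, if $(L, L \cap S)$ is $(r+1)$-connected for every symplectic leaf $L$, then restriction from $N$ to $S$ is an $r$-isomorphism in Poisson cohomology.
\end{ex}

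\begin{ex}
Let $N$ be a closed manifold of dimension $2m+1$, with $m \geq 2$, carrying a codimension one foliation and a closed $2$-form that is nondegenerate on the leaves. These data define a Poisson structure. Let $W \subset N$ be a Donaldson divisor in the sense of \cite{mpp}, which is in particular a Poisson transversal of codimension two. Mart\'inez Torres, del Pino, and Presas \cite[Theorem 1]{mpp} proved that $(L, L \cap W)$ is $(m-1)$-connected for every leaf $L$, compact or not. By Theorem \ref{thm:algebroid}, restriction from $N$ to $W$ is bijective in degrees $\leq m-2$ and injective in degree $m-1$, both in foliated cohomology and in Poisson cohomology.
\end{ex}

\begin{thebibliography}{99}

\bibitem{ac} D. \'Alvarez and M. Cueca. Homological vector fields over differentiable stacks. arXiv:2403.14871.

\bibitem{as} I. Androulidakis and G. Skandalis. The holonomy groupoid of a singular foliation. \emph{J. Reine Angew. Math.}, 626:1--37, 2009.

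\bibitem{bhm} M. B\"okstedt, W. C. Hsiang, and I. Madsen. The cyclotomic trace and algebraic $K$-theory of spaces. \emph{Invent. Math.}, 111:465--539, 1993.

\bibitem{blm} H. Bursztyn, H. Lima, and E. Meinrenken. Splitting theorems for Poisson and related structures. \emph{J. Reine Angew. Math.}, 754:281--312, 2019.

\bibitem{cdh} A. Cabrera and M. del Hoyo. Geometric differentiation of simplicial manifolds. arXiv:2602.09885.

\bibitem{crainic} M. Crainic. Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes. \emph{Comment. Math. Helv.}, 78:681--721, 2003.

\bibitem{dho} M. del Hoyo and C. Ortiz. Morita equivalences of vector bundles. arXiv:1612.09289.

\bibitem{dhos} M. del Hoyo, C. Ortiz, and F. Studzinski. On the cohomology of differentiable stacks. arXiv:2410.02570.

\bibitem{deligne} P. Deligne. Th\'eorie de Hodge, III. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 44:5--77, 1974.

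\bibitem{dress} A. Dress. Zur Spectralsequenz von Faserungen. \emph{Invent. Math.}, 3:172--178, 1967.

\bibitem{frejlich} P. Frejlich. Submersions by Lie algebroids. arXiv:1807.08382.

\bibitem{ginzburg} V. L. Ginzburg. Equivariant Poisson cohomology and a spectral sequence associated with a moment map. \emph{Internat. J. Math.}, 10:977--1010, 1999.

\bibitem{jm} M. Jotz and R. Marchesini. On the homotopy invariance of the twisted Lie algebroid cohomology. arXiv:2407.19750.

\bibitem{lackman} J. Lackman. The van Est map on geometric stacks. arXiv:2205.02109.

\bibitem{mpp} D. Mart\'inez Torres, \'A. del Pino, and F. Presas. The foliated Lefschetz hyperplane theorem. arXiv:1410.3043.

\bibitem{mehta} R. A. Mehta. $Q$-groupoids and their cohomology. arXiv:math/0611924.

\bibitem{meinrenken} E. Meinrenken. A note on the cohomology of pullback Lie algebroids. arXiv:2607.23859.

\bibitem{nuiten} J. Nuiten. \emph{Lie algebroids in derived differential topology}. PhD thesis, Universiteit Utrecht, 2018.

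\bibitem{pridham} J. P. Pridham. Shifted Poisson and symplectic structures on derived $N$-stacks. \emph{J. Topol.}, 10:178--210, 2017.

\end{thebibliography}

\end{document}
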